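\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\UD}{\mathbb D}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\dbarb}{\bar\partial_b}
\newcommand{\Boxb}{\Box_b}
\newcommand{\LL}{\bar L}
\newcommand{\Zb}{\overline Z}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
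\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Rre}{Re}

\begin{document}

\begin{abstract}
We prove Gaussian upper bounds for the $\Boxb$-heat kernel on the hypersurface $\Imm w=p(z)$ in $\C^2$, for every real nonharmonic polynomial $p$, and on every compact three-dimensional CR manifold of finite type. Pseudoconvexity, embeddability and closed range are not assumed. At time $s$ and control distance $d$ the bound carries a factor $\log^2(e+s/d^2)$. This factor can be omitted if and only if the manifold is pseudoconvex. On polynomial models our constants depend only on the degree, and for such bounds the exponent $2$ is optimal.
\end{abstract}

\title{Heat Kernels and Gaussian Decay without Pseudoconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%
%
\section{Introduction}\label{sec:intro}

Boggess and Raich \cite{BR10} proved that the $\Boxb$-heat kernel of a pseudoconvex polynomial model in $\C^2$ has Gaussian decay in the control metric. In this article we show that finite type alone is responsible for this decay. We obtain it on all polynomial models, whatever the sign of the Levi form, and on all compact CR manifolds of dimension three and finite type. We also determine what pseudoconvexity contributes: it is exactly the condition under which a logarithmic factor is absent from the estimate.

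\subsection{Polynomial models and compact CR manifolds}

\begin{defn}
In this article a \textbf{polynomial model} is a hypersurface $\{\Imm w=p(z)\}\subset\C^2$, where $p$ is any real polynomial with $\Delta p\not\equiv0$.
\end{defn}

In contrast to \cite{BR10}, we do not require $\Delta p\ge0$. We use the coordinates $(z,t)=(z,\Rre w)$ and Lebesgue measure, and we identify $\dbarb$ with
\[
\LL=\LL_p=\frac{\p}{\p\z}-i\frac{\p p}{\p\z}\frac{\p}{\p t}.
\]

We also consider a smooth, compact, connected three-manifold without boundary, with a CR structure $T^{0,1}M$, a Hermitian metric on $T^{0,1}M$ and a smooth positive density. Here $\LL$ denotes a local unit section of $T^{0,1}M$. It identifies $(0,1)$-forms with functions and $\dbarb$ with $\LL$.

In both settings write $\LL=X_1+iX_2$ with $X_1,X_2$ real. The manifold has \emph{finite type} if $X_1,X_2$ and their iterated commutators span every tangent space. It is \emph{pseudoconvex} if each point has a coordinate neighborhood in which the \emph{Levi determinant} $\det(X_1,X_2,[X_2,X_1])$ does not change sign. Under finite type the zeros of this determinant have empty interior, so its sign is then constant on each connected chart. A polynomial model has finite type, and it is pseudoconvex precisely when $p$ or $-p$ is subharmonic.

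Throughout, $M$ is either a polynomial model or a compact CR manifold of finite type as above.

\subsection{The $\Boxb$-heat kernel}
Let $\D=\dbarb+\dbarb^*$ act on pairs $\psi=(u,v)$ consisting of a function and a $(0,1)$-form. Locally,
\[
\D(u,v)=(\LL^*v,\LL u).
\]
By Friedrichs' lemma, combined on a model with cutoffs $\chi(z/R,t/R^{\deg p})$, the minimal and maximal extensions of $\D$ agree. Hence $\D$ is self-adjoint with core $C^\infty_c$. Its square is the direct sum of the Kohn Laplacians on functions and on $(0,1)$-forms. We let $\Boxb$ be either of these, and we write $\HH(s,\alpha,\beta)$ for the distribution kernel of $e^{-s\Boxb}$.

For pseudoconvex polynomial models, and for boundaries of bounded pseudoconvex domains of finite type in $\C^2$, Nagel and Stein \cite{NS01} showed that $\HH$ decays rapidly off the diagonal. The Gaussian estimate
\begin{equation}\label{eqn:classical}
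|\HH(s,\alpha,\beta)|\le C\,\frac{e^{-c\,d(\alpha,\beta)^2/s}}{V(\alpha,\beta)}
\end{equation}
and its analogues for derivatives were proved by Street \cite{Str09} in both of these settings, and by Boggess and Raich \cite[Theorem 2.1]{BR10} on the models by another method. The notation is explained in Section \ref{sec:results}. Both papers also credit unpublished work of Nagel and M\"uller. Street uses the wave equation, and his bound has an explicit Gaussian factor determined by the propagation speed. For compact CR manifolds with nondegenerate Levi form, Hsiao, Huang and Shao \cite{HHS25} describe $\HH$ for small time without assuming closed range.

The arguments of \cite{NS01,Str09} start from estimates for the Szeg\"o projection and the relative fundamental solution. Those of \cite{BR10} start from heat kernel estimates for subharmonic weights. None of these is available when the Levi form changes sign. In fact, Carracino \cite{Car07} and Gilliam and Halfpap \cite{GH11} found that on nonconvex tubes the Szeg\"o kernel, which is the limit of $\HH$ as $s\to\infty$, can be singular off the diagonal. We will see that $\HH$ is nevertheless smooth there, and that on a model it grows at most like $\log^2s$.

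\subsection{Weighted operators and the product $u\bar v$}
On a model, the partial Fourier transform $\hat f(z,\tau)=\int e^{-it\tau}f(z,t)\,dt$ turns $\LL$ and $\LL^*$ into
\[
\Zb=\p_{\z}+\phi_{\z},\qquad \Zb^*=-\p_z+\phi_z,\qquad\text{where }\phi=\tau p.
\]
For any smooth real $\phi$ and test functions $u,v$, we have
\begin{gather}
\|\Zb^*v\|^2=\|\Zb v\|^2+\frac12\int\Delta\phi\,|v|^2,\label{eqn:basic}\\
\p_{\z}(u\bar v)=(\Zb u)\,\bar v-u\,\overline{\Zb^*v}.\label{eqn:product}
\end{gather}
The first identity controls $v$ where $\Delta\phi$ is large and positive, and $u$ where it is large and negative. If $\Delta\phi$ changes sign, neither component is controlled everywhere. Their product, however, is small in both regions. By the second identity it is almost holomorphic, so it is small in between as well. This suffices to localize the resolvent $(\D-\zeta)^{-1}$, because the commutator of $\D$ with a scalar operator is an off-diagonal matrix and so only pairs $u$ with $v$.

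Around this observation we use several known devices. Conjugation of a resolvent by weights is due to Combes and Thomas \cite{CT73}. Coverings by discs adapted to $\Delta\phi$ were used for subharmonic weights by Christ \cite{Chr91}, and our summation over such discs is of the kind used for dominating sets \cite{Lue81}. The splitting according to the sign of $\tau$ is Kohn's \cite{Koh85}, and our induction on derivatives of the Levi form is modeled on his multipliers \cite{Koh79}. That a nonzero spectral parameter can restore hypoellipticity was discovered by Stein \cite{Ste82} on the Heisenberg group.

\subsection{Outline of the article}
The main results, Theorems \ref{thm:main} and \ref{thm:sharp}, are stated in Section \ref{sec:results}. Section \ref{sec:coords} constructs coordinates in which $M$ is a polynomial model up to an error that is quadratic in the scale. Section \ref{sec:reduction} states a smoothness estimate for the resolvent, Theorem \ref{thm:smooth}, and deduces Theorem \ref{thm:main} from it. The weighted operators are studied in Section \ref{sec:weighted}, and Theorem \ref{thm:smooth} is proved in Section \ref{sec:smooth}. The lower bounds of Theorem \ref{thm:sharp} are proved in Section \ref{sec:sharp}.

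%
%
\section{Results}\label{sec:results}

\subsection{The control metric}
Let $d(\alpha,\beta)$ be the infimum of the lengths of curves from $\alpha$ to $\beta$ tangent to the span of $X_1,X_2$, where $X_1,X_2$ are declared orthonormal. Let $B(\alpha,r)$ be the associated balls, and put $V(\alpha,\beta)=|B(\alpha,d(\alpha,\beta))|$. For a word $J=(j_1,\dots,j_k)$ in $\{1,2\}$, set $X^J=X_{j_1}\cdots X_{j_k}$ and $|J|=k$. On a compact manifold, derivatives are taken in frames from a fixed finite cover, each frame being smooth on the closure of its domain. We write $A\sim B$ if $A/B$ is bounded above and below by positive constants, and $\la x\ra=(1+|x|^2)^{1/2}$.

\subsection{Statement of the results}

\begin{thm}\label{thm:main}
The kernel $\HH(s,\alpha,\beta)$ is smooth for $s>0$ and $\alpha\ne\beta$. Let $j\ge0$, $n=|J|+|J'|$ and $d=d(\alpha,\beta)>0$.
\begin{enumerate}
\item If $M$ is a polynomial model, then for all $s>0$,
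\begin{equation}\label{eqn:main}
\big|\p_s^jX^J_\alpha X^{J'}_\beta\HH(s,\alpha,\beta)\big|
\le C\,\frac{\big(\log(e+s/d^2)\big)^{2+n/2}}{s^j\,d^{\,n}\,V(\alpha,\beta)}
\Big(1+\frac{d^2}{s}\Big)^Ne^{-d^2/4s},
\end{equation}
where $C$ and $N$ depend only on $j$, $n$ and $\deg p$.
\item If $M$ is compact, then for every $\kappa>0$ the estimate \eqref{eqn:main} holds for all $s>0$ with $C$ replaced by $C_\kappa(1+s)^\kappa$. The constants now depend on $M$.
\item If $M$ is pseudoconvex, the logarithmic factor can be omitted in \emph{(i)} and \emph{(ii)}.
\end{enumerate}
\end{thm}

The logarithm reflects the actual size of the kernel. For a nondecreasing function $\omega:(0,\infty)\to(0,\infty)$, consider the inequality
\begin{equation}\label{eqn:omega}
|\HH(s,\alpha,\beta)|\le\frac{\omega\big(s/d(\alpha,\beta)^2\big)}{V(\alpha,\beta)}\qquad\text{for all }\alpha\neq\beta.
\end{equation}

\begin{thm}\label{thm:sharp}\
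\begin{enumerate}
\item If $M$ is not pseudoconvex and \eqref{eqn:omega} holds for $0<s\le1$, then $\omega(\sigma)\ge c\log\sigma$ for some $c>0$ and all large $\sigma$.
\item If \eqref{eqn:omega} holds for all $s>0$ on every polynomial model of degree $8$, then $\omega(\sigma)\ge c(\log\sigma)^2/\log\log\sigma$ for some $c>0$ and all large $\sigma$.
\end{enumerate}
\end{thm}

Theorems \ref{thm:main}(iii) and \ref{thm:sharp}(i) together give a characterization.

\begin{cor}\label{cor:char}
The estimate \eqref{eqn:classical} holds for $0<s\le1$ if and only if $M$ is pseudoconvex.
\end{cor}

\begin{rem}\
\begin{enumerate}
\item For $s\le d^2$ the logarithm is bounded. In this range \eqref{eqn:classical} and its analogues for derivatives hold on every $M$, with any $c<1/4$.
\item For subharmonic $p$, Theorem \ref{thm:main} recovers the first estimate of \cite[Theorem 2.1]{BR10}. For compact pseudoconvex $M$ it needs neither an embedding nor closed range of $\dbarb$.
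\item The second estimate of \cite[Theorem 2.1]{BR10} implies $|\p_s\HH|\le Cs^{-1}|B(\alpha,\sqrt s)|^{-1}$. This fails on every $M$ that is not pseudoconvex. Otherwise, integrating it from $d^2$ to $s\le1$ and using \eqref{eqn:volume} below would give \eqref{eqn:omega} with constant $\omega$.
\item A factor $\log\log$ remains between Theorem \ref{thm:main}(i) and Theorem \ref{thm:sharp}(ii). For an individual $M$ that is not pseudoconvex, we show only that the best power of the logarithm lies between $1$ and $2$. We also do not decide whether the factor $(1+s)^\kappa$ is needed in general.
\end{enumerate}
\end{rem}

%
%
\section{Scaled coordinates}\label{sec:coords}

Write $x=(z,t)\in\R^3$ and $Q_R=\{|z|<R,\ |t|<R\}$. Let $\cP_m$ be the compact set of real polynomials $\sum_{j,k\ge1}a_{jk}z^j\z^k$ of degree at most $m$ with $\frac12\le\sum|a_{jk}|\le2$. In Sections \ref{sec:coords}--\ref{sec:smooth}, constants are independent of the center $\alpha$ and the scale $r$. On a model they depend on the defining polynomial only through its degree.

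\begin{prop}\label{prop:coords}
There are $m$, $c_0$, $C_0$ and $r_0\in(0,\infty]$ with the following property. For $\alpha\in M$ and $0<r<r_0$ there is a chart centered at $\alpha$, with range $\Omega_r\supset Q_4$, and a unitary identification of the square integrable pairs on this chart with $L^2(\Omega_r;\C^2)$, such that:
\begin{enumerate}
\item The operator $r\dbarb$ becomes $P=\LL_{p}+E$. Here $p=p_{\alpha,r}\in\cP_m$, and $E$ is a first order operator each of whose coefficients $e$ satisfies $|\p^\gamma e(x)|\le C_\gamma r^2\la x\ra^m$ for all $\gamma$. The coefficient of $\p_t$ in $P$ vanishes at $0$.
\item We have $B(\alpha,r/C_0)\subset Q_1\subset Q_4\subset B(\alpha,C_0r)$. The identification multiplies each component by $|B(\alpha,r)|^{1/2}$ and by a function which, with its reciprocal, is bounded in $C^\infty$.
\item If $M$ is pseudoconvex, then $\Delta p_{\alpha,r}$ does not change sign on $\C$.
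\end{enumerate}
On a model, $r_0=\infty$, $\Omega_r=\R^3$ and $E=0$. On a compact manifold, $\Omega_r=Q_{c_0/r}$.
\end{prop}

It will matter that the error in (i) is $O(r^2)$ and not merely $O(r)$.

\begin{proof}
Suppose first that $M$ is a model. After a translation, $\alpha=0$. Write the defining polynomial as $p_0+2\Rre g$, where $g$ is holomorphic, $g(0)$ is real and $p_0=\sum_{j,k\ge1}a_{jk}z^j\z^k$. In the coordinates $(z,t+2\Imm g(z))$ we have $\LL=\LL_{p_0}$. Set
\begin{equation}\label{eqn:scaling}
\Lambda=\Lambda(\alpha,r)=\sum|a_{jk}|r^{j+k},\qquad p(z)=p_0(rz)/\Lambda.
\end{equation}
Substituting $(rz,\Lambda t)$ for $(z,t)$ turns $r\LL$ into $\LL_p$. This gives (i) and (iii).

Now let $M$ be compact. We use the first steps of the Chern--Moser normalization \cite{CM74}. Choose $N\geq3$ so that commutators of length less than $N$ span every tangent space. Let $O_k$ denote a function that vanishes to order $k$ at $\alpha$ and is bounded in $C^\infty$, uniformly in $\alpha$, on a neighborhood of fixed size.

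In local coordinates, the constant coefficient operator $\LL(\alpha)$ maps the homogeneous polynomials of degree $k$ onto those of degree $k-1$. Hence every linear function that it annihilates is the linear part of a polynomial $f$ with $\LL f=O_N$. Choose two such polynomials $z,w$, vanishing at $\alpha$, with $Lz(\alpha)=1$ and with $dw(\alpha)$ a real unit covector. Then $z$ and $t=\Rre w$ are coordinates. Holomorphic polynomials in $z,w$ also satisfy $\LL f=O_N$, and we use this freedom twice.

First, replacing $z$ by $z+cz^2$ adds $2\Rre(cz)$ to the linear part of $|Lz|$. So we can arrange $|Lz|=1+O_2+tO_0$. We multiply $\LL$ by a unimodular function so that $a:=\LL\z$ is positive. Second, we add to $w$ multiples of $z^2$, $zw$, $w^2$, and then successively of $z^3,\dots,z^N$, each time resetting $t=\Rre w$. This achieves
\[
\Imm w=\phi(z,t)=p_0(z)+tO_2+O_{N+1},\qquad p_0=\sum_{j,k\ge1,\ j+k\le N}a_{jk}z^j\z^k.
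\]
The equation $\LL w=O_N$ reads $(1+i\phi_t)\LL t+ia\phi_{\z}=O_N$. Therefore
\begin{equation}\label{eqn:normal}
\LL=(1+O_2+tO_0)\p_{\z}+O_N\p_z+\big(-i(1+O_2+tO_0)\p_{\z}p_0+tO_1+O_N\big)\p_t.
\end{equation}
Let $\rho$ be the density in these coordinates. Multiplication of both components by $\rho^{1/2}e^{i\vartheta}$, with $\vartheta$ real, conjugates $\dbarb$ to the operator $\LL-\LL(\frac12\log\rho+i\vartheta)$ on $L^2(dx)$. We choose $\vartheta$ linear so that the term of order zero is $O_1$.

If the term containing $p_0$ were deleted from \eqref{eqn:normal}, then $X_1,X_2$ would be tangent to $\{t=0\}$ modulo $O_N$. Hence the $\p_t$-components at $0$ of the commutators of length less than $N$ are $O(\sum_{j+k<N}|a_{jk}|)$, and this sum is bounded below. With the notation \eqref{eqn:scaling}, it follows that $cr^{N-1}\le\Lambda\le Cr^2$ for $r\le1$.

Substitute $(rz,\Lambda t)$ for $(z,t)$. A function $O_k$ becomes $O(r^k\la x\ra^k)$ on $Q_{c_0/r}$, together with all its derivatives. The three terms multiplying $\p_t$ in $r\LL$ become $-i(1+O(r^2\la x\ra^2))p_{\z}$, $O(r^2\la x\ra^2)$ and $O(r^{N+1}\Lambda^{-1}\la x\ra^N)$. The other errors are $O(r^2\la x\ra^N)$. This proves (i).

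At $t=0$ the Levi determinant of the scaled vector fields is $\Delta p/16+O(r^2\la z\ra^{2n})$, for some integer $n\ge N$. If $M$ is pseudoconvex, then for one choice of sign we get $\pm\Delta p\ge-Cr^2\la z\ra^{2n}$ when $|z|<c_0/r$. For $|z|\ge c_0/r$ this inequality is trivial. Replace $p$ by $p\pm C'r^2(|z|^2+|z|^{2n+2})$ with $C'$ large, and put the difference into $E$. After increasing $m$ and decreasing $r_0$, we have (iii) and still have (i).

It remains to prove (ii), in both settings. Fix $R$, and if $M$ is compact let $r$ be small. On $Q_{2R}$ the fields $rX_1,rX_2$ are bounded in $C^\infty$ and satisfy H\"ormander's condition uniformly, because $\cP_m$ is compact. For such a family the control diameter of $Q_R$ is bounded (\cite{NSW85}; see \cite{Str11} for the uniformity). Thus
\begin{equation}\label{eqn:distance}
C_R^{-1}r|x-x'|\le d(x,x')\le C_Rr\qquad\text{for }x,x'\in Q_R,
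\end{equation}
where the lower bound uses only that the fields are bounded. The inclusions in (ii) follow in the same way. The volume of $Q_1$ in $M$ is comparable to $r^2\Lambda$, so
\begin{equation}\label{eqn:volume}
|B(\alpha,r)|\sim r^2\Lambda(\alpha,r)\qquad\text{for }r<r_0.
\end{equation}
The unitary form of the substitution carries the factor $(r^2\Lambda)^{1/2}$, which gives the rest of (ii).
\end{proof}

By \eqref{eqn:volume}, $|B(\alpha,Kr)|\le CK^{m+2}|B(\alpha,r)|$ for all $K\ge1$ and $r>0$.

%
%
\section{Smoothness estimates for the resolvent and the proof of Theorem \ref{thm:main}}\label{sec:reduction}

Let $\Sigma=\{\zeta\in\C\setminus0:|\Imm\zeta|\ge|\zeta|/2\}$, so that $\|\zeta(\D-\zeta)^{-1}\|\le2$ on $\Sigma$. Fix $\kappa>0$. For $\zeta\in\Sigma$ and $r<r_0$ with $\ep:=r|\zeta|\le1$, put
\[
\ell=\begin{cases}1&\text{if $M$ is pseudoconvex,}\\ \log(e/\ep)&\text{otherwise,}\end{cases}
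\qquad
\Gamma=\begin{cases}1&\text{if $M$ is a model,}\\ (1+|\zeta|^{-1})^\kappa&\text{if $M$ is compact.}\end{cases}
\]

\begin{thm}\label{thm:smooth}
For every integer $k\ge0$ and every $\kappa>0$ there is a constant $C$, independent of $\alpha,r,\zeta$, such that the following hold in the chart of Proposition \ref{prop:coords}.
\begin{enumerate}
\item If $\psi\in L^2(Q_2)$ and $(\D-\zeta)\psi=0$ on $Q_2$, then
\[
\|\psi\|_{H^k(Q_{3/2})}\le C\ep^{-\kappa}\|\psi\|_{L^2(Q_2)}.
\]
\item If $f\in L^2(M)$ vanishes on $Q_2$ and $\psi=\zeta(\D-\zeta)^{-1}f$, then
\[
\|\p_t^k\psi\|_{L^2(Q_1)}\le C\,\Gamma\,\ell^k\|f\|_{L^2(M)}.
\]
\end{enumerate}
\end{thm}

Part (ii) says that away from the support of $f$, only frequencies $|\tau|\lesssim\ell$ are present. We postpone the proof and first derive the heat kernel bounds.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\alpha\ne\beta$ and $\zeta\in\Sigma$. Let $r=c\min\{d,|\zeta|^{-1}\}$, where the constant $c\le1/(4C_0)$ is so small that $r<r_0$ and $\ep\le1$. Let $f$ be supported in $B(\beta,C_0r)$ with $\|f\|=1$, and let $\psi=\zeta(\D-\zeta)^{-1}f$. We claim that in the chart at $\alpha$,
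\begin{equation}\label{eqn:G}
\|\p_t^k\psi\|_{L^2(Q_1)}\le C_k\ell^kG,\qquad G:=\Gamma\,(1+|\zeta|d)\,e^{-|\Imm\zeta|d}.
\end{equation}

If $|\zeta|d\le1$, this is Theorem \ref{thm:smooth}(ii). If $|\zeta|d>1$, let $\rho=\min\{d(\cdot,\beta),d\}$ and $\mu=|\Imm\zeta|-1/(2d)>0$. The function $\rho$ is $1$-Lipschitz along the flow of $\cos\vartheta\,X_1+\sin\vartheta\,X_2$ for every $\vartheta$, so the distribution $\LL\rho$ is a function bounded by $1$. Hence $e^{\mu\rho}\D e^{-\mu\rho}-\D$ has norm at most $\mu$, and a Neumann series gives $\|e^{\mu\rho}(\D-\zeta)^{-1}e^{-\mu\rho}\|\le2d$. Since $\mu r\le c$, we obtain $\|\psi\|_{L^2(Q_2)}\le CG$. In this case $\ep=c$, so Theorem \ref{thm:smooth}(i) gives \eqref{eqn:G}.

Next rescale once more, unitarily, by $(z',t')=(\ell^{1/2}z,\ell t)$, and denote the boxes in these variables by $Q'_R$. The coefficient of $\p_t$ in $P$ vanishes at $0$, so $\ell^{-1/2}P$ has coefficients bounded in $C^\infty(Q'_1)$. Its symbol is bounded below at the unit covectors with $\tau'=0$. Consequently the overdetermined operator
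\[
\psi\mapsto\Big(\big(\ell^{-1/2}r(\D-\zeta)\big)^k\psi,\ \p_{t'}^k\psi\Big)
\]
is uniformly elliptic of order $k$. Interior regularity and \eqref{eqn:G} yield $\|\psi\|_{H^k(Q'_{1/2})}\le C_kG$.

Let $\chi\in C_c^\infty(Q'_{1/2})$ equal $1$ near $0$. Regard $\cT=\chi\,\zeta(\D-\zeta)^{-1}\chi$ as an operator from the twice rescaled chart at $\beta$ to the one at $\alpha$. We have shown that $\cT:L^2\to H^k$ has norm $O(G)$ for every $k$. The same is true of $\cT^*$, by exchanging $\alpha$ with $\beta$ and $\zeta$ with $\bar\zeta$. Thus $\p^\gamma\cT$ and $\p^\gamma\cT^*$ have Hilbert--Schmidt norm $O(G)$ for every $\gamma$. By Plancherel's theorem the kernel of $\cT$ is $O(G)$ in every $H^k(\R^6)$, and hence in every $C^k$.

We undo the two rescalings. The second has Jacobian $\ell^2$, and each derivative $X_i$ costs $\ell^{1/2}/r$. So the kernel $R_\zeta$ of $(\D-\zeta)^{-1}$ is smooth near $(\alpha,\beta)$, and
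\begin{align}
|X_\alpha^JX_\beta^{J'}R_\zeta(\alpha,\beta)|
&\le\frac{C\,G\,\ell^{2+n/2}}{|\zeta|\,r^n\,|B(\alpha,r)|^{1/2}|B(\beta,r)|^{1/2}}\nonumber\\
&\le\frac{C\,\Gamma\,\ell^{2+n/2}}{|\zeta|\,d^{\,n}\,V(\alpha,\beta)}(1+|\zeta|d)^{n+m+3}e^{-|\Imm\zeta|d}.\label{eqn:resolvent}
\end{align}

Finally, by the spectral theorem and Cauchy's formula,
\begin{equation}\label{eqn:contour}
e^{-s\D^2}=\frac1{2\pi i}\int e^{-s\zeta^2}(\zeta-\D)^{-1}\,d\zeta,
\end{equation}
where the contour consists of the two suitably oriented curves $\zeta=\xi\pm i(b^2+\xi^2/2)^{1/2}$, $\xi\in\R$. They lie in $\Sigma$ for any $b>0$. Take $b=\max\{s^{-1/2},d/(2s)\}$. On the contour,
\[
|e^{-s\zeta^2}|\,e^{-|\Imm\zeta|d}\le e^{sb^2-bd-s\xi^2/2}\le e^{1-d^2/4s}e^{-s\xi^2/2}
\]
and
\[
1\le\sqrt s\,|\zeta|\le C\big(1+d/\sqrt s+\sqrt s\,|\xi|\big).
\]
In particular $\ell\le C\log(e+s/d^2)$ and $\Gamma\le(1+\sqrt s)^\kappa$. Each derivative in $s$ brings down a factor $-\zeta^2$. Inserting \eqref{eqn:resolvent} into \eqref{eqn:contour} and integrating in the variable $\sqrt s\,\xi$ proves all three parts of the theorem. The $X^J$ generate all differential operators locally, so the same bounds justify differentiation under the integral and give smoothness.
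\end{proof}

%
%
\section{Estimates for the weighted operators}\label{sec:weighted}

In this section $p\in\cP_m$ and $\zeta\in\Sigma$ with $|\zeta|=\ep\le1$. Thus $\zeta$ plays the role of $r\zeta$ above. We let $\ell=\log(e/\ep)$, and we also allow $\ell=1$ if $\Delta p$ does not change sign. Let $\D_p$ be the operator $\D$ of the model defined by $p$. Its partial Fourier transform is $\D_{\tau p}(u,v)=(\Zb^*v,\Zb u)$, with $\phi=\tau p$. This operator is again self-adjoint with core $C_c^\infty$, and $(\D_p-\zeta)^{-1}$ is the operator-valued multiplier $R_\tau=(\D_{\tau p}-\zeta)^{-1}$. Put
\[
\theta=(\ell/|\tau|)^{1/(m+1)},\qquad\delta(z)=\theta\la z\ra.
\]

\subsection{Off-diagonal perturbations}
Let $\UD$ be the unit disc. A multiple of a disc means the concentric disc with that multiple of the radius.

\begin{lem}\label{lem:discs}
Let $\eta>0$, $0<\rho\le1/3$ and $\nu\geq1$. There is a constant $C_\eta$ such that for every disc $G$ of radius $\rho$ centered in $\overline\UD$ and every smooth $F:\C\to\C^\nu$,
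\[
\int_{\UD}|F|\le\eta\int_{2\UD}|F|+C_\eta\Big(\int_G|F|+\int_{2\UD}|\p_{\z}F|\Big).
\]
\end{lem}

\begin{proof}
The Cauchy transform is bounded on $L^1(2\UD)$, so we may assume that $F$ is holomorphic on $2\UD$. If the inequality failed, there would be $F_n$ and $G_n$ with $\int_\UD|F_n|=1$, $\int_{2\UD}|F_n|\le1/\eta$ and $\int_{G_n}|F_n|\to0$. A subsequence would converge locally uniformly to a nonzero holomorphic function vanishing on a disc, which is impossible.
\end{proof}

A Neumann series would allow perturbations of $\D_{\tau p}-\zeta$ only of size $\ep$. The next proposition allows much larger ones, provided that they are off-diagonal. We need it for $\C^\nu$-valued $u$ and $v$.

\begin{prop}\label{prop:stable}
There are $c,C>0$, depending only on $m$ and $\nu$, with the following property. Suppose that $\theta\le c$ and that $W(u,v)=(w_1v,w_2u)$, where $w_1,w_2$ are measurable $\nu\times\nu$ matrix functions with $|w_i|\le c/\delta$. Then $\D_{\tau p}+W-\zeta$ is invertible on $L^2(\C;\C^{2\nu})$, and its inverse has norm at most $C/\ep$.
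\end{prop}

\begin{proof}
Let $\psi=(u,v)\in C_c^\infty$ and $F=(\D_{\tau p}+W)\psi$. We will show that for all small $c$, with $C$ independent of $c$,
\begin{equation}\label{eqn:bilinear}
\int\frac{|u||v|}{\delta}\le C\|\psi\|\big(\|F\|+\ep\|\psi\|\big).
\end{equation}
Granting this, the symmetry of $\D_{\tau p}$ gives
\begin{align*}
\frac\ep2\|\psi\|^2\le\big|\Imm\la(\D_{\tau p}-\zeta)\psi,\psi\ra\big|
&\le\|F-\zeta\psi\|\|\psi\|+2c\int\frac{|u||v|}\delta\\
&\le(1+2cC)\|F-\zeta\psi\|\|\psi\|+4cC\ep\|\psi\|^2.
\end{align*}
For small $c$ we get $\ep\|\psi\|\le C\|(\D_{\tau p}+W-\zeta)\psi\|$. The adjoint operator has the same form, so the proposition follows.

To prove \eqref{eqn:bilinear}, choose discs $U_j$ with centers $z_j$ and radii $\delta_j=\delta(z_j)$ such that the discs $\frac14U_j$ form a maximal disjoint family. Since $\delta$ is $\theta$-Lipschitz, the $U_j$ cover $\C$, the $2U_j$ have overlap bounded by an absolute constant, and $\delta_j/2\le\delta\le2\delta_j$ on $2U_j$.

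Fix $j$ and use the variable $y=(z-z_j)/\delta_j$. The weight becomes $\phi(y)=\tau p(z_j+\delta_jy)$, the function $F$ becomes $\delta_jF$, and the $w_i$ become matrices of norm at most $2c$ on $2\UD$. The polynomial $\Delta\phi$ has degree at most $m-2$. The disc $|y|\le2/\theta$ contains $\{|z|\le1\}$, so the maximum of $|\Delta\phi|$ on it is at least a constant times $|\tau|\theta^2$. Hence
\begin{equation}\label{eqn:flux}
b:=\max_{\overline\UD}|\Delta\phi|\ge c_1|\tau|\theta^m=c_1\ell/\theta.
\end{equation}
Around a point where this maximum is attained there is a disc $G$, of radius $\rho(m)\le1/3$, with $|\Delta\phi|\ge b/2$ on $3G$.

\emph{The case $\ell=\log(e/\ep)$.} Suppose that $\Delta\phi>0$ on $3G$. Choose a smooth $\gamma\ge0$ that vanishes on $G$ and equals $1$ off $2G$. Put $\vp=-c_2b\gamma$, with $c_2=c_2(m)$ so small that $|\Delta\vp|\le b/4$. Let $\chi\in C_c^\infty(3G)$ equal $1$ on $2G$, with $0\le\chi\le1$. The operator $e^\vp\Zb^*e^{-\vp}$ is $\Zb^*$ for the weight $\phi+\vp$. So \eqref{eqn:basic} gives, with norms taken over $2\UD$,
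\[
(b/8)^{1/2}\|e^\vp\chi v\|\le\|e^\vp\Zb^*(\chi v)\|
\le\|\delta_jF\|+2c\|e^\vp\chi v\|+Ce^{-c_2b}\|v\|.
\]
As $b$ is large, $\|v\|_{L^2(G)}\le\|\delta_jF\|+Ce^{-c_2b}\|\psi\|$. If $\Delta\phi<0$ on $3G$, the same argument bounds $u$ in place of $v$. In either case,
\[
\int_G|u||v|\le C\|\psi\|\big(\|\delta_jF\|+e^{-c_2b}\|\psi\|\big).
\]
The matrix $u\otimes\bar v$ has norm $|u||v|$, and by \eqref{eqn:product},
\[
|\p_{\bar y}(u\otimes\bar v)|\le2|\delta_jF||\psi|+4c|u||v|.
\]
Apply Lemma \ref{lem:discs} to $u\otimes\bar v$ and return to the variable $z$. The result is
\[
\int_{U_j}\frac{|u||v|}{\delta_j}\le(\eta+4cC_\eta)\int_{2U_j}\frac{|u||v|}{\delta_j}
+CC_\eta\|\psi\|_{L^2(2U_j)}\Big(\|F\|_{L^2(2U_j)}+\frac{e^{-c_2b}}{\delta_j}\|\psi\|_{L^2(2U_j)}\Big).
\]
By \eqref{eqn:flux}, $e^{-c_2b}/\delta_j\le\theta^{-1}e^{-c_1c_2\ell/\theta}\le e^{-\ell}\le\ep$ when $\theta$ is small. Sum over $j$. If we choose first $\eta$ and then $c$ small, the first term on the right is absorbed, and \eqref{eqn:bilinear} follows.

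\emph{The case where $\Delta p$ has one sign and $\ell=1$.} By symmetry assume $\tau\Delta p\ge0$. Identity \eqref{eqn:product} with $u=v$ gives $|\nabla|v||\le|\Zb v|+|\Zb^*v|$. Hence, by \eqref{eqn:basic},
\[
\int\big|\nabla|v|\big|^2+\tau\Delta p\,|v|^2\le C\|\Zb^*v\|^2.
\]
In the variable $y$ we have $\Delta\phi\ge1$ on $G$, and Poincar\'e's inequality gives $\int_\UD|v|^2\le C\int_{2\UD}|\nabla|v||^2+C\int_G|v|^2$. Summing over $j$, we obtain
\[
\|v/\delta\|\le C\|\Zb^*v\|\le C\|F\|+Cc\|v/\delta\|.
\]
For small $c$ this implies \eqref{eqn:bilinear}.
\end{proof}

\subsection{Derivatives in $\tau$ and decay in $(z,t)$}
As in \cite{BR10}, we obtain decay in $t$ from smoothness in $\tau$. Write $D_t=-i\p_t$.

\begin{prop}\label{prop:decay}
Let $\chi$ be smooth and supported in $\{\frac12\le|\tau|\le2\}$, and let $N\ge1$ be an integer. There are $A,C$, depending only on $m,N,\chi$, such that for $T\ge A\ell$ and $f\in L^2(Q_1)$,
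\[
\big\|\la x\ra^N\chi(D_t/T)(\D_p-\zeta)^{-1}f\big\|_{L^2(\R^3\setminus Q_2)}\le\frac C\ep\Big(\frac\ell T\Big)^N\|f\|.
\]
\end{prop}

\begin{proof}
Fix $n\geq0$ and $\tau$. Let $\vp(z)=\min\{(|z|-1)_+,1\}$ and
\[
\omega_j=\la z\ra^{N+jm}e^{c'\vp/\theta},\qquad0\le j\le n.
\]
If $c'$ and $\theta$ are small in terms of $m,n,N$, then $\delta|\nabla\log\omega_j|$ is as small as we please. Then $\omega_j\D_{\tau p}\omega_j^{-1}=\D_{\tau p}+W_j$ with $W_j$ as in Proposition \ref{prop:stable}. Multiplication by $\omega_j^{-1}$ preserves the domain of $\D_{\tau p}$, so
\[
R^{(j)}:=(\D_{\tau p}+W_j-\zeta)^{-1}=\omega_jR_\tau\omega_j^{-1}.
\]
The derivative $\D'=\p_\tau\D_{\tau p}$ is an off-diagonal matrix, independent of $\tau$, of size $O(\la z\ra^{m-1})$. Thus $W'=\la z\ra^{-m}\D'$ satisfies $|W'|\le C\theta/\delta$.

Form the $(n+1)\times(n+1)$ block matrix with diagonal entries $\D_{\tau p}+W_j-\zeta$, with $c'W'/\theta$ just above the diagonal, and with zeros elsewhere. Proposition \ref{prop:stable} applies to it with $\nu=n+1$. The upper right entry of its inverse is
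\[
(-c'/\theta)^nR^{(0)}W'R^{(1)}\cdots W'R^{(n)}=(-c'/\theta)^n\,\omega_0R_\tau(\D'R_\tau)^n\omega_n^{-1}.
\]
For small $\theta$, the operator $R_\tau$ is bounded on $L^2$ with any given polynomial weight, locally uniformly in $\tau$. The resolvent identity therefore gives $\p_\tau^nR_\tau=(-1)^nn!\,R_\tau(\D'R_\tau)^n$ on functions supported in $\UD$, the derivatives being taken in the weighted norm. We conclude that for small $\theta$,
\begin{equation}\label{eqn:tau}
\big\|\la z\ra^Ne^{c'\vp/\theta}\,\p_\tau^nR_\tau\big\|_{L^2(\UD)\to L^2(\C)}\le C\theta^n/\ep.
\end{equation}

On the support of $\chi(\tau/T)$ we have $\theta^{m+1}\sim\ell/T$ and $1/T\le C\theta$. In the region $|t|\le2$, $|z|\ge2$, the proposition follows from Plancherel's theorem and \eqref{eqn:tau} with $n=0$, since $e^{-c'/\theta}\le C(\ell/T)^N$.

For the region $|t|\ge2$, take $n=(m+1)N$. Let $k(t-t')$ be the operator-valued convolution kernel with multiplier $\la z\ra^N\chi(\tau/T)R_\tau:L^2(\UD)\to L^2(\C)$. By \eqref{eqn:tau} and Leibniz' rule, the kernel $(t-t')^nk(t-t')$ defines an operator of norm at most $C(\ell/T)^N/\ep$. For $|t'|\le1$ and $|t|\ge2$,
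\[
t^nk(t-t')=\sum_{j\ge0}\binom{n+j-1}{j}\,t^{-j}\,(t-t')^nk(t-t')\,(t')^j.
\]
The factors $t^{-j}$ and $(t')^j$ contribute at most $2^{-j}$ to the operator norm, so the series converges with the same bound. Since $\la x\ra^N\le C\la z\ra^N|t|^n$ in this region, the proof is complete.
\end{proof}

%
%
\section{Proof of Theorem \ref{thm:smooth}}\label{sec:smooth}

\subsection{Proof of Theorem \ref{thm:smooth}(i)}\label{subsec:local}
Here there is no translation invariance, and we use a microlocal form of \eqref{eqn:basic} and \eqref{eqn:product}. Assume $k\ge1$ and $\|\psi\|_{L^2(Q_2)}=1$. In this subsection we write $\zeta$ for $r\zeta$, so that $|\zeta|=\ep$ and
\[
Pu=\zeta v,\qquad P^*v=\zeta u\qquad\text{on }Q_2.
\]
Let $Y=Y_1+iY_2$ be the first order part of $P$, with $Y_1,Y_2$ real. Define the real function $\lambda$ by $[Y_2,Y_1]\equiv\lambda\p_t$ modulo $Y_1,Y_2$. If $E=0$, then $\lambda=p_{z\z}$. Since $\cP_m$ is compact, we may assume $r_0$ chosen so that
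\begin{equation}\label{eqn:type}
\max_{|I|\le m}|Y^I\lambda|\ge c\qquad\text{on }Q_3.
\end{equation}
The commutator $[P,P^*]$ equals $2\lambda D_t$ plus a combination of $P$, $P^*$ and $1$ with bounded coefficients. Since $\la[P,P^*]w,w\ra=\|P^*w\|^2-\|Pw\|^2$, every $w\in C_c^\infty(Q_2)$ satisfies
\begin{equation}\label{eqn:levi}
\begin{split}
-\Rre\la\lambda D_tw,w\ra&\le C\big(\|Pw\|^2+\|w\|^2\big),\\
\Rre\la\lambda D_tw,w\ra&\le C\big(\|P^*w\|^2+\|w\|^2\big).
\end{split}
\end{equation}

Let $h$ be a small parameter with $h\le\ep^{\kappa/k}$. Then every term that is $O(h^\infty)$ is also $O(\ep h^\infty)$. We use the semiclassical calculus \cite[Chapters 4 and 8]{Zwo12}, with all symbol bounds and support conditions uniform in $\alpha,r,\zeta$. Let $\cA$ be the class of scalar semiclassical pseudodifferential operators of order zero whose kernels have compact support in $Q_2\times Q_2$ and whose microsupport is a compact subset of $Q_2\times(\R^3\setminus0)$. If $A\in\cA$, then $[P,A]$ and $[P^*,A]$ lie in $\cA$, and their microsupports lie in that of $A$.

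Put $\delta_0=h^{1/5}$ and $\delta_{j+1}=\delta_j^{1/3}$. Write $\phi\in S(\delta)$ if $\phi$ is an $h$-dependent function on $Q_2$ with $|\p^\gamma\phi|\le C_\gamma\delta^{-|\gamma|}$ for all $\gamma$. Let $\phi\in S(\delta_0)$ and $A\in\cA$, and let $A'\in\cA$ be self-adjoint and microlocally equal to $1$ near the microsupport of $A$. The calculus for symbols that lose $h^{-1/5}$ per derivative gives
\begin{equation}\label{eqn:micro}
\phi A=A'\phi A+O(h^\infty).
\end{equation}

We claim that for every $\sigma\ge0$,
\begin{equation}\label{eqn:induction}
\|A\psi\|=O(h^\sigma)\qquad\text{for all }A\in\cA.
\end{equation}
This implies (i). Indeed, for $\chi\in C_c^\infty(Q_2)$, the Littlewood--Paley pieces of $\chi\psi$ at frequencies $1/h\ge C\ep^{-\kappa/k}$ are then $O(h^{k+1})$, and the remaining part has $H^k$ norm $O(\ep^{-\kappa})$.

The claim is clear for $\sigma=0$. Assume it for some $\sigma$, and set $q(\phi,A)=\la\phi Au,v\ra$. Computing $\la[P,\phi A]u,v\ra$ in two ways, we find for $\phi\in S(\delta_0)$ that
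\begin{equation}\label{eqn:current}
q(Y\phi,A)+q(\phi,[P,A])=\bar\zeta\la\phi Au,u\ra-\zeta\la\phi Av,v\ra=O(\ep h^{2\sigma}).
\end{equation}
The last step uses \eqref{eqn:micro} and \eqref{eqn:induction}. Take $\phi=1$ and $A=B^*B$ with $B\in\cA$. The imaginary part of the first equality gives
\[
\ep\|B\psi\|^2\le2\big|q(1,[P,B^*B])\big|.
\]
Call a quantity \emph{negligible} if it is $O(\ep\delta_mh^{2\sigma})$. If $q(1,A)$ is negligible for all $A\in\cA$, then $\|B\psi\|=O(\delta_m^{1/2}h^\sigma)$. This increases $\sigma$ by a fixed amount and proves the claim. By \eqref{eqn:type} and a partition of unity, it therefore suffices to prove the following for $0\le j\le m$.

\begin{quote}
$(S_j)$\quad If $|I|=j$ and $\phi\in S(\delta_j)$ is supported where $|Y^I\lambda|\ge\delta_j$, then $q(\phi,A)$ is negligible for every $A\in\cA$.
\end{quote}

\emph{Proof of $(S_0)$.} The system is elliptic near the nonzero covectors with $\tau=0$, so $A\psi=O(h^\infty)$ if $A$ is microsupported there. After splitting $A$ and $\phi$, we may thus assume that $\tau$ has one sign and is bounded away from zero on the microsupport of $A$, and that $\lambda$ has one sign on the support of $\phi$.

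Suppose that these signs are opposite. Put $w=\phi Au$ and $w_1=|\lambda|^{1/2}w$. Since $|\lambda|^{1/2}\phi\in S(\delta_0)$, formula \eqref{eqn:micro} shows that, up to $O(h^\infty)$, the frequencies of $w_1$ have $\tau$ of the given sign and $|\tau|\ge c/h$. Hence
\[
-\Rre\la\lambda D_tw,w\ra=-(\operatorname{sgn}\lambda)\la D_tw_1,w_1\ra\ge c\,\delta_0h^{-1}\|w\|^2-O(h^\infty).
\]
By \eqref{eqn:levi}, $\|w\|\le C\delta_0^2\|Pw\|+O(h^\infty)$. Now $Pw=\zeta\phi Av+(Y\phi)Au+\phi[P,A]u$, so
\[
\|\phi Au\|\le C\ep\delta_0^2h^\sigma+C\delta_0\big(\|(\delta_0Y\phi)Au\|+\|\phi[P,A]u\|\big)+O(h^\infty).
\]
The two norms on the right are of the same type as the one on the left. Iterating a large fixed number of times gives $\|\phi Au\|=O(\ep\delta_0^2h^\sigma)$. By \eqref{eqn:micro}, $|q(\phi,A)|\le\|\phi Au\|\|A'v\|+O(h^\infty)$, which is negligible.

If the signs agree, choose $A'$ microsupported in the same half-space as $A$. The second inequality in \eqref{eqn:levi} gives $\|\bar\phi A'v\|=O(\ep\delta_0^2h^\sigma)$ in the same way. Then we use $|q(\phi,A)|\le\|Au\|\|\bar\phi A'v\|+O(h^\infty)$.

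\emph{Proof that $(S_j)$ implies $(S_{j+1})$.} Write $\delta=\delta_{j+1}$, so that $\delta_j=\delta^3$. Let $f=Y^I\lambda$ with $|I|=j$, and let $\phi\in S(\delta)$ be supported where $|Y_if|\ge\delta$. Since $f$ is real, $|Yf|\ge\delta$ there. Hence $\tilde\phi=\delta\phi/Yf$ and $\delta Y\tilde\phi$ lie in $S(\delta)$ and satisfy the same support condition.

Let $\chi\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and put $\chi_n(y)=y^n\chi(y)/n!$. Then $\rho_n=\chi_n-\chi_{n+1}'$ vanishes on $[-1,1]$. Evaluating these functions at $f/\delta^3$, we have
\[
\phi\chi_n=\phi\rho_n+\delta^2\,Y(\tilde\phi\chi_{n+1})-\delta\,(\delta Y\tilde\phi)\chi_{n+1}.
\]
Apply $(S_j)$ to the first term and \eqref{eqn:current} to the second. Modulo negligible quantities,
\[
q(\phi\chi_n,A)\equiv-\delta^2q\big(\tilde\phi\chi_{n+1},[P,A]\big)-\delta\,q\big((\delta Y\tilde\phi)\chi_{n+1},A\big).
\]
Both terms on the right have the form of the left side and carry a factor $\delta$. Iterating $N$ times shows that $q(\phi\chi_0,A)$ is negligible up to $O(\delta^N)$. For large $N$ this remainder is negligible too. Finally, $q(\phi(1-\chi_0),A)$ is negligible by $(S_j)$. This proves $(S_{j+1})$, and with it part (i). \qed

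\subsection{Proof of Theorem \ref{thm:smooth}(ii)}
Let $\|f\|=1$, so that $\|\psi\|\le2$. Let $\Pi_T=\chi(D_t/T)$, $T\in2^{\mathbb Z}$, be a dyadic partition of unity in $\tau$, with $\chi$ real. The multiplier $(D_t/T)^k\Pi_T$ is also of the kind allowed in Proposition \ref{prop:decay}.

If $M$ is a model, then $\psi=r\zeta(\D_p-r\zeta)^{-1}f$. The adjoint of the estimate in Proposition \ref{prop:decay}, with $N=k+1$, gives
\[
\|\p_t^k\Pi_T\psi\|_{L^2(Q_1)}\le CT^k(\ell/T)^{k+1}\qquad\text{for }T\ge A\ell.
\]
These terms sum to $O(\ell^k)$. The remaining frequencies contribute $O(\ell^k)$ by Plancherel's theorem.

Let $M$ be compact. If $\ep$ is bounded below, (ii) follows from (i). It also follows from (i), applied with $\kappa/4$, if $r>\ep^{3/4}$, because then $\ep>|\zeta|^4$. So assume that $\ep$ is small and $r\le\ep^{3/4}$. Put
\[
K=\ep^{-1/(4m+2k+2)},
\]
and fix $N>k$, depending only on $m$ and $k$, with $K^{m-N}\le\ep$. Then $K\ge2$ and $Q_{2K}\subset\Omega_r$. Let $\chi_0\in C_c^\infty(Q_{3/2})$ equal $1$ on $Q_{5/4}$, and put $\chi_K(x)=\chi_0(x/K)$ and $\psi_1=\chi_K\psi$. In the chart,
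\[
(\D_p-r\zeta)\psi_1=r\zeta\chi_Kf+[r\D,\chi_K]\psi+(\D_p-r\D)\psi_1=:g_1+g_2+g_3.
\]
Here $g_1$ vanishes on $Q_2$ and $\|g_1\|\le C\ep$, while $g_2$ vanishes on $Q_K$ and $\|g_2\|\le CK^m$. By Proposition \ref{prop:coords}(i),
\[
|\la g_3,\vp\ra|\le Cr^2K^m\|\vp\|_{H^1(Q_{2K})}.
\]

Let $T\ge A\ell$, let $\eta\in L^2(Q_1)$ have norm one, and take
\[
\vp=(D_t/T)^k\Pi_T(\D_p-r\bar\zeta)^{-1}\eta.
\]
Then $\|\vp\|\le C/\ep$, $\|\p_t\vp\|\le CT/\ep$ and $\|\D_p\vp\|\le C$. The ellipticity of $\p_{\z}$ and $\p_z$ in the $z$-plane gives $\|\vp\|_{H^1(Q_{2K})}\le CK^mT/\ep$. Moreover,
\[
\la(D_t/T)^k\Pi_T\psi_1,\eta\ra=\la g_1+g_2+g_3,\vp\ra.
\]
We bound the first two pairings by Proposition \ref{prop:decay}, and for the third we use $r^2/\ep\le\ep^{1/2}$. This gives
\[
\|\p_t^k\Pi_T\psi_1\|_{L^2(Q_1)}\le CT^k\Big(\frac\ell T\Big)^N\Big(1+\frac{K^{m-N}}\ep\Big)+C\ep^{1/2}K^{2m}T^{k+1}.
\]
By the choice of $K$ and $N$, the sum over $A\ell\le T\le K$ is $O(\ell^k)$. The frequencies below $A\ell$ again contribute $O(\ell^k)$.

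For $T>K$ we use part (i), which gives $\|\chi_0\psi\|_{H^{k+1}}\le CK$. Hence $\|\p_t^k\Pi_T(\chi_0\psi)\|\le CK/T$. The function $\psi_1-\chi_0\psi$ vanishes on $Q_{5/4}$, so the rapid decay of the kernel of $\Pi_T$ gives $\|\p_t^k\Pi_T(\psi_1-\chi_0\psi)\|_{L^2(Q_1)}\le C/T$. These terms sum to $O(1)$ over $T>K$. Since $\psi_1=\psi$ on $Q_1$, the proof of Theorem \ref{thm:smooth} is complete. \qed

%
%
\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

On a model, complex conjugation exchanges the two Kohn Laplacians. For lower bounds on models we may therefore take $\Boxb=\LL^*\LL$.

\subsection{The tubes of odd degree}

\begin{lem}\label{lem:tube}
Let $p=(\Rre z)^k/k$ with $k\ge3$ odd. There are $c>0$ and a compact set $\cK\subset M\times M$, disjoint from the diagonal, such that $\sup_\cK|\HH(s,\cdot,\cdot)|\ge c\log s$ for all large $s$.
\end{lem}

\begin{proof}
Write $z=x+iy$ and take the Fourier transform in $(y,t)$, with dual variables $(\eta,\tau)$. Then $\Boxb$ becomes the Witten Laplacian $\Box_{\eta,\tau}=\frac14A^*A$, where
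\[
A=\p_x+\Phi',\qquad\Phi(x)=\tau x^k/k-\eta x.
\]
We first compute its lowest eigenvalue, in the manner of Kramers' law. For $\eta,\tau>0$, the operator $A$ has an inverse $G$ with kernel $\mathbf 1_{x'<x}e^{\Phi(x')-\Phi(x)}$. This kernel is square integrable because, for $x'<x$,
\begin{equation}\label{eqn:tail}
\tau^{-1}\big(\Phi(x)-\Phi(x')\big)\ge c(x-x')(1+x^2+x'^2)-C,
\end{equation}
locally uniformly in $\eta/\tau$. On $\{x'\le x\}$, the function $2\Phi(x')-2\Phi(x)$ attains its maximum only at $(x,x')=(a,-a)$, where $a=(\eta/\tau)^{1/(k-1)}$. The maximum is nondegenerate, and its value
\[
S(\eta,\tau)=4(1-1/k)\,\eta a
\]
is homogeneous of degree one.

Let $T\to\infty$ and $(\eta,\tau)=(T,T)+o(\sqrt T)$, so that $a=1+o(T^{-1/2})$. Let $e_T$ be the $L^2$ normalization of $\mathbf 1_{[0,2]}(x)e^{-(k-1)T(x-1)^2/2}$, and put $\gamma=\pi/(k-1)$. Laplace's method, with \eqref{eqn:tail} controlling the tails, gives
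\[
G(x,x')=(\gamma T^{-1}e^S)^{1/2}\big(e_T(x)e_T(-x')+o(1)\big)\qquad\text{in }L^2(\R^2).
\]
If $\pi_T$ is the orthogonal projection onto $e_T$, then in operator norm
\begin{equation}\label{eqn:rankone}
\Box_{\eta,\tau}^{-1}=4GG^*=4\gamma T^{-1}e^{S(\eta,\tau)}\big(\pi_T+o(1)\big).
\end{equation}

For large $s$, let $T$ be the large solution of $s=4\gamma T^{-1}e^{S(T,T)}$. Then $T\sim\log s$. Choose a basis $\mathbf n_1,\mathbf n_2$ of $\R^2$ with $dS(\mathbf n_1)=1$ and $dS(\mathbf n_2)=0$ at $(1,1)$. Let $1\le R=o(\sqrt T)$, and for $\sigma\in\R^2$ put
\[
(\eta,\tau)=(T,T)+\sigma_1\mathbf n_1+\sigma_2R\,\mathbf n_2,\qquad
F_T(\sigma)=\la e^{-s\Box_{\eta,\tau}}e_T,e_T\ra.
\]
Then $|F_T|\le1$. For fixed $\sigma$ we have $S(\eta,\tau)-S(T,T)=\sigma_1+O(R^2/T)$. By \eqref{eqn:rankone} and the continuity of $\mu\mapsto e^{-1/\mu}$ on $[0,\infty)$,
\[
F_T(\sigma)\to F(\sigma):=\exp(-e^{-\sigma_1}).
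\]
Since $F$ is not a polynomial in $\sigma_1$, there is $g\in C_c^\infty((\R\setminus0)\times\R)$ whose inverse Fourier transform satisfies $\int F\check g\ne0$.

As a function of $(\eta,\tau)$, $F_T$ is the Fourier transform of the distribution
\[
K(y,t)=\iint\HH\big(s,(x+iy,t),(x',0)\big)e_T(x)e_T(x')\,dx\,dx'.
\]
Writing $\mathbf y=(y,t)$, we get
\[
\int F_T\check g=\int K(\mathbf y)\,e^{-iT(y+t)}g(\mathbf n_1\cdot\mathbf y,R\,\mathbf n_2\cdot\mathbf y)\,d\mathbf y.
\]
The last integrand is supported in a set of area $O(1/R)$, contained in a fixed compact subset of $\R^2\setminus0$. Also $\|e_T\|_{L^1}^2\le CT^{-1/2}$. Hence, for a fixed compact set $\cK$ off the diagonal,
\[
\Big|\int F_T\check g\Big|\le CR^{-1}T^{-1/2}\sup_\cK|\HH(s,\cdot,\cdot)|.
\]
Suppose that along some sequence $s\to\infty$ the supremum equals $\varepsilon T$ with $\varepsilon\to0$. With $R=1+\sqrt{\varepsilon T}$ the right side tends to $0$, while the left side tends to $|\int F\check g|>0$. This contradiction proves the lemma.
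\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(i)}
We show that one of these tubes is a scaling limit of $M$. Let $\lambda$ be the Levi determinant in a chart, and let $Z$ be the set of points in every neighborhood of which $\lambda$ takes both signs. We choose the chart so that $Z\neq\emptyset$. The \emph{order} of a point is the least $|I|$ such that $X^I\lambda$ does not vanish there. It is finite by \eqref{eqn:type}.

Let $\alpha\in Z$ have the least order $n\ge1$ among the points of $Z$. There is $f=X^I\lambda$ with $|I|=n-1$ and $X_if(\alpha)\ne0$ for some $i$. By minimality, $f$ vanishes on $Z$. The smooth surface $\{f=0\}$ divides a neighborhood of $\alpha$ into two connected parts, which do not meet $Z$. So $\lambda$ has one sign on each part, and the two signs are opposite because $\alpha\in Z$. Since $\{\lambda\ne0\}$ is dense, the surface lies in $Z$ near $\alpha$. Hence $X_i^j\lambda$ vanishes on it for $j<n$, and $\lambda=f^ng$ with $g$ smooth. We have $g(\alpha)\ne0$ because $\alpha$ has order $n$, and so $n$ is odd.

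Apply Proposition \ref{prop:coords} at $\alpha$, and choose a sequence $r\to0$ along which $p_{\alpha,r}\to p_\infty\in\cP_m$. In the scaled chart, $f=r\Rre(az)+O(r^2)$ on compact sets, with $a\ne0$. The Levi determinant of the scaled fields is thus an $r$-dependent constant times $(\Rre az)^n+o(1)$. It also equals $\Delta p_{\alpha,r}/16+o(1)$. So $\Delta p_\infty$ is a nonzero multiple of $(\Rre az)^n$. A rotation in $z$, a change $t\mapsto t+{}$(harmonic polynomial) and a multiplication of $t$ by a nonzero constant turn this model into the tube with $k=n+2$. Therefore its heat kernel $\HH_\infty$ satisfies the conclusion of Lemma \ref{lem:tube} for some $\cK$.

Let $U_r:L^2(\R^3;\C^2)\to L^2(M)$ be restriction to $\Omega_r$ followed by the identification of Proposition \ref{prop:coords}. These are contractions, and $U_r^*U_r\to I$ strongly. For $\vp\in C_c^\infty$ we have $r\D U_r\vp-U_r\D_{p_\infty}\vp\to0$. Since $C_c^\infty$ is a core,
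\[
(r\D-\zeta)^{-1}U_r-U_r(\D_{p_\infty}-\zeta)^{-1}\to0
\]
strongly for nonreal $\zeta$. By \eqref{eqn:contour}, $U_r^*e^{-sr^2\D^2}U_r\to e^{-s\D_{p_\infty}^2}$ strongly for each $s>0$.

On a compact neighborhood of $\cK$ disjoint from the diagonal, \eqref{eqn:distance} gives $d\sim r$, and hence $V\sim|B(\alpha,r)|$. Once $sr^2\le1$, the hypothesis \eqref{eqn:omega} bounds the kernel of $U_r^*e^{-sr^2\Boxb}U_r$ there by $C\omega(Cs)$, with $C$ independent of $r$ and $s$. This bound passes to the limit. So $c\log s\le\sup_\cK|\HH_\infty|\le C\omega(Cs)$ for large $s$. \qed

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
The example is suggested by the long-range correlations of weighted Bergman kernels near the edge of a droplet and its outposts \cite{AC21,AJ26}. For large $T$ let
\[
p(z)=(|z|^2-4)^2\big(|z^2-1|^2-a\big),\qquad\text{where }e^{18aT}=c_1\sqrt T,
\]
and $c_1\in(0,1)$ is a small constant fixed below. Then $a\sim(\log T)/T$ and $p(\pm1)=-9a$. We consider $\tau$ in the interval $I_T=[T-T/\log T,\,T]$, on which
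\begin{equation}\label{eqn:well}
\tfrac12c_1\sqrt T\le e^{18a\tau}\le c_1\sqrt T.
\end{equation}

The null space of $\Box_{\tau p}=\Zb^*\Zb$ consists of the functions $fe^{-\tau p}\in L^2$ with $f$ entire. The orthogonal projection onto it has kernel $S_\tau(z,w)=K(z,w)e^{-\tau p(z)-\tau p(w)}$, where $K$ is the reproducing kernel of the entire functions in $L^2(e^{-2\tau p})$. Since $p$ is even,
\[
K(1,-1)=K_{\rm even}(1,1)-K_{\rm odd}(1,1),
\]
where the kernels on the right belong to the even and odd functions. Each of the two values is the maximum of $|f(1)|^2/\|f\|^2$ over the corresponding subspace.

On the circle $|z|=2$ we have $3\le|z^2-1|\le5$. Put $\varrho=4\pi(\pi/32\tau)^{1/2}$. By Laplace's method, a small fixed annulus about this circle contributes at most $(\frac13+o(1))\varrho$ to $\int e^{-2\tau p}$. Near $\pm1$ we have $p\ge c|z\mp1|^2-9a-Ca^2$, so by \eqref{eqn:well} small discs about these points contribute at most $Cc_1T^{-1/2}$. The rest of the plane contributes $O(e^{-cT})$. Fix $c_1$ so small that $\int e^{-2\tau p}\le\varrho/2$ for large $T$. Testing with $f=1$ gives $K_{\rm even}(1,1)\ge2/\varrho$.

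If $f$ is odd and $\rho>1$, the Cauchy--Schwarz inequality for its Taylor series gives
\[
|f(1)|^2\le\frac{\rho^2}{\rho^4-1}\cdot\frac1{2\pi}\int_0^{2\pi}|f(\rho e^{i\vartheta})|^2\,d\vartheta.
\]
The first factor equals $4/15$ at $\rho=2$. Integrate against $2\pi\rho\min_{|z|=\rho}e^{-2\tau p}\,d\rho$ near $\rho=2$. This measure concentrates at $\rho=2$ and has mass $(\frac15+o(1))\varrho$. Hence $K_{\rm odd}(1,1)\le(\frac43+o(1))/\varrho$. Together with \eqref{eqn:well}, these bounds give
\begin{equation}\label{eqn:bergman}
S_\tau(1,-1)\ge cT\qquad\text{for }\tau\in I_T.
\end{equation}

We next compare $S_\tau$ with the kernel $H_{\tau p}(s,z,w)$ of $e^{-s\Box_{\tau p}}$. Since $\Delta p\to\infty$ at infinity, uniformly in small $a$, there is a fixed $b\in C_c^\infty(\C)$ with $\Delta(p+b)\ge1$. One can take $b=A|z|^2\chi(z/R)$, with $\chi=1$ on $\UD$ and with first $A$ and then $R$ large. H\"ormander's theorem \cite{Hor65} solves $\p_{\z}f=g$ in $L^2(e^{-2\tau(p+b)})$ with $\|f\|^2\le C\tau^{-1}\|g\|^2$. As $b$ is bounded, it follows that $\Box_{\tau p}\ge e^{-C_1T}$ on the orthogonal complement of its null space.

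Take $s=e^{2C_1T}$. By the spectral theorem, for every $j$ the operator
\[
(1+\Box_{\tau p})^j\big(e^{-s\Box_{\tau p}}-S_\tau\big)(1+\Box_{\tau p})^j
\]
has norm $O(T^{-\infty})$. Interior elliptic estimates for $\Box_{\tau p}$ lose only powers of $T$, so \eqref{eqn:bergman} gives $\Rre H_{\tau p}(s,1,-1)\ge cT$ on $I_T$.

Let $\chi\ge0$ now be a fixed nonzero bump function, translated and dilated to fit $I_T$. Then $\|\hat\chi\|_{L^1}\le C$, and
\[
\frac{cT^2}{\log T}\le\Big|\int\chi(\tau)H_{\tau p}(s,1,-1)\,d\tau\Big|
=\Big|\int\hat\chi(t)\,\HH\big(s,(1,t),(-1,0)\big)\,dt\Big|.
\]
The equality holds pointwise because, by Theorem \ref{thm:main}, $\HH$ is continuous and bounded uniformly in $t$ for $z$ near $1$ and $w$ near $-1$. For $\alpha=(1,t)$ and $\beta=(-1,0)$ we have $d(\alpha,\beta)\ge1$. Also $V(\alpha,\beta)\ge c$ by \eqref{eqn:volume}, since the coefficient of $|z|^8$ in $p$ is $1$. So \eqref{eqn:omega} bounds the right side by $C\omega(s)$. As $T\sim\log s$, this completes the proof of Theorem \ref{thm:sharp}. \qed

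\end{document}
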